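\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\bfa}{{\boldsymbol a}}
\newcommand{\bfg}{{\boldsymbol g}}
\newcommand{\bfh}{{\boldsymbol h}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfw}{{\boldsymbol w}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\bfz}{{\boldsymbol z}}
\newcommand{\bfphi}{{\boldsymbol \phi}}
\newcommand{\calP}{\mathcal{P}}
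\newcommand{\calT}{\mathcal{T}}
\newcommand{\ui}[1]{{|\!|\!|#1|\!|\!|}}

\begin{document}

\title{A Short Proof of Optimal Structured Approximation\\ by Gradient-MUSIC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Fannjiang and Li. Let $T\in\C^{n\times n}$ be a rank-$r$ Toeplitz matrix with well-separated frequencies, and let $\|E\|_2\le\alpha n$. From $T+E$, Gradient-MUSIC computes a Toeplitz matrix $T_\sharp$ of rank exactly $r$ with $\|T_\sharp-T\|_2\le C\|E\|_2$, and this rate is minimax optimal. The original proof rests on a separate theory of the minima and curvature of the noisy MUSIC function. We replace that theory by one slope estimate for the noiseless function and a scalar recursion. The algorithm and the hypotheses are unchanged, and the only imported results are the classical conditioning bound for Fourier matrices and textbook matrix analysis. The argument gives the error bound in every unitarily invariant norm at once. The companion theorems on Fourier subspaces and exponential sums follow quickly.
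\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many structured objects are described by a few frequencies $\bfx=(x_1,\dots,x_r)$ in $\T:=\R/2\pi\Z$ and amplitudes $\bfa\in\C^r$. The description passes through the {\it Fourier matrix}
\[
\Phi_n(\bfx):=\big[e^{ijx_k}\big]_{j=0,\dots,n-1;\ k=1,\dots,r},
\]
which is well conditioned when the minimum separation $\Delta(\bfx):=\min_{j\ne k}|x_j-x_k|_\T$ is a large enough multiple of $1/n$. In this regime, Fannjiang and Li \cite{FL} studied three problems in which the estimate must have the same structure as the unknown.
\begin{enumerate}
\item Given a corrupted copy of $T=\Phi_n(\bfx)\diag(\bfa)\Phi_n(\bfx)^*$, approximate $T$ by a {\it Toeplitz matrix} of rank $r$.
\item Given a noisy copy of $\bfy=\Phi_n(\bfx)\bfa$, approximate the {\it Fourier subspace} $U(\bfx):=\range\Phi_n(\bfx)$ by a Fourier subspace of dimension $r$.
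\item Given the same vector, approximate $f(t)=\sum_k a_ke^{ix_kt}$ by an {\it exponential sum} with $r$ terms.
\end{enumerate}
They showed that the Gradient-MUSIC algorithm of Fannjiang, Li and Liao \cite{FLL} solves each problem efficiently and at the minimax rate. The difficult part is to show that this nonconvex method finds the frequencies to the optimal accuracy. We give an elementary proof of the three results that includes this part.

\subsection{Notation}

The spectral and Frobenius norms are $\|A\|_2$ and $\|A\|_{\rm F}$, the pseudoinverse is $A^\dagger$, and $P_W$ is the orthogonal projector onto $W$. The symbol $\lesssim$ hides an absolute constant.

Throughout, $\ui{\cdot}$ is an arbitrary unitarily invariant norm, scaled to agree with $\|\cdot\|_2$ on rank-one matrices. Smaller matrices are padded with zeros. For a vector we set $\ui{\bfv}:=\ui{\diag(\bfv)}$, which is monotone in each $|v_k|$. A reader who wants only the statements of \cite{FL} may take the spectral or Frobenius norm, for which $\ui{\bfv}$ is $\|\bfv\|_\infty$ or $\|\bfv\|_2$.

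\section{Main results and contributions}

Our main result is a new proof of the Toeplitz theorem \cite[Theorem 5.2]{FL}, in the stronger form
\[
\ui{T_\sharp-T}\le C\,\ui{E}\qquad\text{for every unitarily invariant norm}.
\]
This is Theorem \ref{thm:toeplitz}. Three changes make the proof short.
\begin{enumerate}
\item (Contraction toward the truth) We compare the gradient iterates with the true frequency $x_k$, rather than with a minimizer of the noisy MUSIC function. Up to scaling,
\[
\text{new error}\ \le\ 0.95\times\text{old error}\ +\ \big|\text{noisy gradient at }x_k\big|.
\]
So we never locate the noisy minimizers or prove convexity. We need only the values and first derivative of the noiseless function.
\item (One argument for all norms) The noisy gradients at $x_1,\dots,x_r$ form the diagonal of a single matrix, which has the subspace error as a factor. The $\ell^\infty$ and $\ell^2$ frequency bounds are two cases of this observation.
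\item (Direct lower bounds) Each minimax lower bound follows from two instances that produce the same data.
\end{enumerate}
Theorem \ref{thm:vector} recovers the other two upper bounds \cite[Theorems 4.3 and 6.2]{FL}. Theorems \ref{thm:lower1} and \ref{thm:lower2} recover the lower bounds \cite[Theorems 4.5, 5.3 and 6.3]{FL} with better constants.

\subsection{Comparison with prior work}

For the spectral norm, \cite{FL} imports the landscape and convergence theorems \cite[Theorems 5.9 and 5.11]{FLL}, the first of which is the main technical result of that paper. For the Frobenius norm it proves a second frequency theorem \cite[Appendix A]{FL}. That proof uses the first theorem, estimates of second and third derivatives, numerically evaluated constants, and an intermediate value theorem in $r$ variables. Here Lemma \ref{lem:slope} and Theorem \ref{thm:freq} replace all of this, and their constants can be checked by hand.

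The later analyses of Gradient-MUSIC in several dimensions \cite{FLmulti} and on the sphere \cite{FN} also proceed through the minimizers of the noisy function. The latter shows that the gradient map contracts toward them by bounding the Hessian. Huber and Li \cite{HL} prove an $\ell^\infty$ frequency bound for Root-MUSIC, assuming a sufficiently large separation constant and drawing on a curvature estimate from \cite{FLL}.

Several ideas below are borrowed. The estimators, and the passage from noise to subspace to frequencies to reconstruction, come from \cite{FL,FLL}. Comparing the MUSIC function with its one-frequency model is the approach of \cite[Section 9]{FLL}, and Lemma \ref{lem:factor} is a variant of \cite[Lemma B.1]{FL}. The gradient at the true frequency already governs the asymptotic error analysis of MUSIC in \cite{SN}. Treating a noisy iteration as a perturbed contraction toward the true parameter is a familiar device in statistics, see for example \cite{BWY}. Two-point lower bounds are standard, and one appears in \cite{FN}. Our contribution is to show that these simple tools suffice under the original hypotheses.

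\subsection{Organization}

Section \ref{sec:background} describes the algorithm and proves the frequency bound. Section \ref{sec:toeplitz} treats Toeplitz matrices, Section \ref{sec:vector} treats the other two problems, and Section \ref{sec:discussion} discusses the scope of the argument. The two lemmas are proved in the appendices.

\section{Background}\label{sec:background}

\subsection{Fourier matrices and subspaces}

Define the parameter set
\[
\calP(h,r):=\big\{(\bfx,\bfa)\in\T^r\times\C^r\colon \Delta(\bfx)\ge h,\ 1\le|a_k|\le10\text{ for all }k\big\}.
\]
We use the two-sided large sieve inequality, see \cite[Theorem 1]{AB} and \cite{Moitra}. If $\beta>1$ and $\Delta(\bfx)\ge2\pi\beta/n$, then
\begin{equation}\label{eq:sieve}
n(1-\beta^{-1})\le\sigma_r^2(\Phi_n(\bfx))\le\sigma_1^2(\Phi_n(\bfx))\le n(1+\beta^{-1}).
\end{equation}
We also use Weyl's inequality for singular values and the following textbook facts \cite{SS}.
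\begin{enumerate}[(i)]
\item $\|A\|_2\le\ui{A}$ and $\ui{ABC}\le\|A\|_2\,\ui{B}\,\|C\|_2$.
\item Replacing a square matrix $A$ by its diagonal part does not increase $\ui{A}$. (The diagonal part is the average of $SAS$ over all diagonal sign matrices $S$.)
\item (Eckart--Young--Mirsky) If $W$ is a leading $r$-dimensional left singular subspace of $M$, then $\ui{(I-P_W)M}\le\ui{M-A}$ for every $A$ of rank at most $r$.
\item If $\dim U=\dim W$ and $\sin(U,W)$ is the diagonal matrix of sines of the principal angles, then $\ui{\sin(U,W)}=\ui{(I-P_W)P_U}$ and $\|\sin(U,W)\|_2=\|P_U-P_W\|_2$.
\end{enumerate}

\subsection{Review of Gradient-MUSIC}

The {\it MUSIC function} \cite{Schmidt} of a subspace $W\subseteq\C^n$ is
\[
q_W(x):=\frac1n\Big\|(I-P_W)\big[e^{ijx}\big]_{j=0}^{n-1}\Big\|_2^2,\qquad x\in\T.
\]
Fix any finite grid that comes within $1/(2n)$ of every point of $\T$. Given $W$ and a number of iterations $N$, Gradient-MUSIC \cite{FLL} proceeds as follows.
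\begin{enumerate}[(a)]
\item Accept the grid points where $q_W\le0.529$. Choose any one point from each {\it cluster}, that is, from each maximal run of cyclically consecutive accepted points.
\item From each chosen point, take $N$ steps $x\mapsto x-6n^{-2}q_W'(x)$. Output the final points $\bfx^\sharp$.
\end{enumerate}

\subsection{A direct result for Gradient-MUSIC}\label{sec:direct}

In this subsection and in Appendix \ref{app:slope}, assume that
\begin{equation}\label{eq:standing}
n\ge\max\{100,8r\},\qquad \Delta(\bfx)\ge8\pi/n,\qquad U=U(\bfx).
\end{equation}
We work in the variable $t=nx/2$. The {\it nodes} $t_k:=nx_k/2$ are then $4\pi$-separated on a circle of length $\pi n$. Set
\[
\xi_j:=\frac{2j+1-n}{n}\in(-1,1),\qquad \bfphi(t):=\frac1{\sqrt n}\big[e^{i\xi_jt}\big]_{j=0}^{n-1}.
\]
Up to a unimodular factor, $\bfphi(nx/2)$ equals $n^{-1/2}[e^{ijx}]_j$. So the noiseless and noisy MUSIC functions become
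\[
q(t):=\|(I-P_U)\bfphi(t)\|_2^2,\qquad \tilde q(t):=\|(I-P_W)\bfphi(t)\|_2^2.
\]
The grid now comes within $1/4$ of every point, and a gradient step is $t\mapsto t-\frac32\tilde q\,'(t)$. Clearly $q(t_k)=q'(t_k)=0$. The next lemma, proved in Appendix \ref{app:slope}, is all that we need about $q$.

\begin{lemma}\label{lem:slope}
Assume \eqref{eq:standing}.
\begin{enumerate}[\rm(a)]
\item If $t$ has distance at least $1.8$ from every node, then $q(t)>0.53$.
\item If $0<|u|\le1.8$, then $\frac1{25}\le q'(t_k+u)/u\le\frac23$ for each $k$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:freq}
Assume \eqref{eq:standing}, and let $W$ be an $r$-dimensional subspace with $\|\sin(U,W)\|_2\le10^{-3}$. For every $N\ge0$, Gradient-MUSIC outputs exactly $r$ points. They can be labeled so that $\bfx^\sharp=\bfx+\bfh$, where $\bfh\in\R^r$ satisfies
\[
n\|\bfh\|_\infty\le3.6\qquad\text{and}\qquad n\,\ui{\bfh}\le150\,\ui{\sin(U,W)}+3.6\,r\,(0.95)^N.
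\]
\end{theorem}

\begin{proof}
Let $e:=\tilde q-q=\bfphi^*(P_U-P_W)\bfphi$. Since $\bfphi,\bfphi',\bfphi''$ have length at most one, the product rule gives $|e|\le0.001$, $|e'|\le0.002$ and $|e''|\le0.004$. Put $g_k:=\tilde q\,'(t_k)=e'(t_k)$. By Lemma \ref{lem:slope}(b) and the mean value theorem for $e'$, whenever $|u|\le1.8$ we have
\begin{equation}\label{eq:linear}
\tilde q\,'(t_k+u)=g_k+\lambda u,\qquad\text{where}\quad |g_k|\le0.002\quad\text{and}\quad\lambda=\lambda_k(u)\in[0.036,\,0.671].
\end{equation}

{\it Initialization.} By Lemma \ref{lem:slope}(a), every point with $\tilde q\le0.529$ has the form $t_k+u$ with $|u|<1.8$. For $|u|\le1/4$, Lemma \ref{lem:slope}(b) gives $\tilde q(t_k+u)\le u^2/3+0.001<0.529$. For $1/4\le|u|\le1.8$, the derivative \eqref{eq:linear} has the sign of $u$. Hence $\{\tilde q\le0.529\}$ consists of $r$ arcs, the $k$-th of which contains $[t_k-\frac14,t_k+\frac14]$. The gaps between the arcs have length at least $4\pi-3.6$. The grid meets every arc and every gap, so there are exactly $r$ clusters, one within $1.8$ of each node.

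{\it Iteration.} By \eqref{eq:linear}, one step sends $t_k+u$ to $t_k+u_+$, where
\[
|u_+|=\big|(1-\tfrac32\lambda)u-\tfrac32g_k\big|\le0.95\,|u|+\tfrac32|g_k|.
\]
Thus the condition $|u|\le1.8$ is preserved. Summing a geometric series, the error $nh_k/2$ after $N$ steps satisfies
\begin{equation}\label{eq:entrywise}
\tfrac n2|h_k|\le30\,|g_k|+1.8\,(0.95)^N.
\end{equation}

{\it The gradients at the nodes.} Let $F$ and $F'$ have columns $\bfphi(t_k)$ and $\bfphi'(t_k)$. Then $F=P_UF$ and $F'=i\diag(\xi_j)F$, so $\|F'\|_2\le\|F\|_2\le\sqrt{5/4}$ by \eqref{eq:sieve}. Now
\[
g_k=2\Re\big[(F')^*(I-P_W)P_UF\big]_{k,k},
\]
so facts (i), (ii) and (iv) give $\ui{\bfg}\le\frac52\ui{\sin(U,W)}$. Take norms in \eqref{eq:entrywise} and use $\ui{(1,\dots,1)}\le r$.
\end{proof}

\begin{remark}[Step size]
The constant $6$ is not important. By \eqref{eq:linear}, the theorem holds for any step size $c/n^2$ with $0<c\le11$, with $0.95$ replaced by $1-0.009c$.
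\end{remark}

\section{Toeplitz matrix approximation}\label{sec:toeplitz}

\subsection{Problem formulation}

The data is $M=T+E$, where $E\in\C^{n\times n}$ is arbitrary, $r$ is unknown, and $T$ belongs to
\[
\calT(n,r):=\big\{\Phi_n(\bfx)\diag(\bfa)\Phi_n(\bfx)^*\colon(\bfx,\bfa)\in\calP(8\pi/n,r)\big\}.
\]

\subsection{Gradient-MUSIC Toeplitz estimator}

We need one stability estimate, whose proof is in Appendix \ref{app:factor}.

\begin{lemma}\label{lem:factor}
For all $\bfx\in\T^r$ and $\bfh\in\R^r$, there is a matrix $B$ with
\[
\Phi_n(\bfx+\bfh)-\Phi_n(\bfx)=B\diag(\bfh),\qquad\|B\|_2\le n\,e^{n\|\bfh\|_\infty}\|\Phi_n(\bfx)\|_2.
\]
\end{lemma}

The estimator of \cite{FL} is the following. Let $W$ be spanned by the left singular vectors of $M$ whose singular values exceed $n/2$. Run Gradient-MUSIC on $W$ to obtain $\bfx^\sharp$, and set
\[
\Psi:=\Phi_n(\bfx^\sharp),\qquad a_k^\sharp:=\big[\Psi^\dagger M(\Psi^\dagger)^*\big]_{k,k},\qquad T_\sharp:=\Psi\diag(\bfa^\sharp)\Psi^*.
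\]
As in \cite{FL}, the number of iterations is logarithmic in the inverse noise level. When the noise is zero, ``$N=\infty$'' refers to the limit of the outputs, which exists by \eqref{eq:master} below.

\begin{theorem}\label{thm:toeplitz}
For suitable absolute constants $C,\alpha>0$, the following is true. Let $r\ge1$, $n\ge\max\{100,8r\}$, $T\in\calT(n,r)$ and $\|E\|_2\le\alpha n$, and let $N\ge20\log(nr/\|E\|_2)$. Then $T_\sharp$ is a Toeplitz matrix of rank exactly $r$, and
\[
\ui{T_\sharp-T}\le C\,\ui{E}
\]
for every unitarily invariant norm. In particular,
\[
\|T_\sharp-T\|_2\le C\|E\|_2,\qquad\|T_\sharp-T\|_{\rm F}\le C\min\big\{\sqrt{2r}\,\|E\|_2,\ \|E\|_{\rm F}\big\}.
\]
\end{theorem}

\begin{proof}
Write $T=\Phi A\Phi^*$ with $\Phi=\Phi_n(\bfx)$ and $A=\diag(\bfa)$, and let $U=U(\bfx)$. Take $\alpha\le1/3000$. We first show that for every $N\ge0$,
\begin{equation}\label{eq:master}
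n^2\,\ui{\bfx^\sharp-\bfx}+n\,\ui{\bfa^\sharp-\bfa}+\ui{T_\sharp-T}\ \lesssim\ \delta:=\ui{E}+nr\,(0.95)^N.
\end{equation}

{\it Subspace and frequencies.} By \eqref{eq:sieve}, $\sigma_r(T)\ge3n/4$, so $\dim W=r$ by Weyl's inequality. Since $P_U=TT^\dagger=(M-E)T^\dagger$, fact (iii) gives
\[
\ui{\sin(U,W)}=\ui{(I-P_W)(M-E)T^\dagger}\le2\,\ui{E}\,\|T^\dagger\|_2\le\frac{8\,\ui{E}}{3n}.
\]
For the spectral norm, this is below $10^{-3}$. Theorem \ref{thm:freq} therefore gives $\bfx^\sharp=\bfx+\bfh$ with $n\|\bfh\|_\infty\le3.6$ and $n^2\ui{\bfh}\lesssim\delta$. In particular $\Delta(\bfx^\sharp)\ge4\pi/n$, so $\|\Psi\|_2\lesssim\sqrt n$ and $\|\Psi^\dagger\|_2\lesssim1/\sqrt n$ by \eqref{eq:sieve}.

{\it Reconstruction.} Consider $T_1:=\Psi A\Psi^*$, which has the estimated frequencies and the true amplitudes. By Lemma \ref{lem:factor},
\[
\ui{T_1-T}\le\big(\|\Psi\|_2+\|\Phi\|_2\big)\|A\|_2\,\ui{\Psi-\Phi}\lesssim n^2\,\ui{\bfh}\lesssim\delta.
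\]
Hence $\ui{M-T_1}\lesssim\delta$ as well. Because $\Psi^\dagger\Psi=I$, the vector $\bfa^\sharp-\bfa$ is the diagonal of $\Psi^\dagger(M-T_1)(\Psi^\dagger)^*$. Thus $\ui{\bfa^\sharp-\bfa}\lesssim\delta/n$, and
\[
\ui{T_\sharp-T_1}=\ui{\Psi\diag(\bfa^\sharp-\bfa)\Psi^*}\lesssim\delta.
\]
This proves \eqref{eq:master}.

Since $0.95\le e^{-1/20}$, the assumption on $N$ gives $\delta\le2\ui{E}$, and the error bound follows. For the spectral norm, \eqref{eq:master} gives $\|\bfa^\sharp-\bfa\|_\infty\lesssim\alpha$. So for small $\alpha$ no $a_k^\sharp$ vanishes, and $T_\sharp$ has rank $r$. It is Toeplitz by construction. Finally, $T_\sharp-T$ has rank at most $2r$, so $\|T_\sharp-T\|_{\rm F}\le\sqrt{2r}\,\|T_\sharp-T\|_2$.
\end{proof}

We next count operations, charging $O(n^2r)$ for the truncated SVD as in \cite{FL}. The coefficients of the trigonometric polynomial $q_W$ are obtained from the diagonal sums of $P_W$ at cost $O(n^2r)$. Each evaluation of $q_W$ or $q_W'$ then costs $O(n)$, and forming $T_\sharp$ costs $O(n^2r)$. With a grid of $O(n)$ points and the smallest admissible $N$, the total is
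\[
O(n^2r+nrN)=O\big(n^2r+nr\log(n/\|E\|_2)\big),
\]
which is within the bound stated in \cite{FL}.

\begin{remark}[Hankel matrices]\label{rem:hankel}
Replace the right-hand factors $\Phi^*$, $\Psi^*$ and $(\Psi^\dagger)^*$ by the corresponding transposes. No singular value of a factor changes, and the range of $\Phi A\Phi^T$ is still $U$. Hence the theorem and \eqref{eq:master} hold for the Hankel matrix $\Phi A\Phi^T$, with the same proof.
\end{remark}

\subsection{Lower bound and optimality}

Let $T_*(n,r,\epsilon)$ be the infimum, over all functions $\psi$ of the data, of the worst error $\|\psi(T+E)-T\|_2$ over $T\in\calT(n,r)$ and $\|E\|_2\le\epsilon$.

\begin{theorem}\label{thm:lower1}
If $n\ge\max\{100,8r\}$ and $0<\alpha\le1$, then $T_*(n,r,\alpha n)\ge\alpha n$.
\end{theorem}

\begin{proof}
Let $T$ have equally spaced frequencies and unit amplitudes. Obtain $T'\in\calT(n,r)$ by changing $a_1$ to $1+2\alpha$. Then $\|T-T'\|_2=2\alpha n$, so $(T+T')/2$ is admissible data for both matrices. Any output is at distance at least $\alpha n$ from one of them.
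\end{proof}

Together with Theorem \ref{thm:toeplitz}, this gives $\alpha n\le T_*(n,r,\alpha n)\le C\alpha n$ for all small $\alpha$.

\section{Fourier subspace estimation and exponential sum approximation}\label{sec:vector}

\subsection{Problem formulation}

The data is now $\tilde\bfy=\bfy+\bfz$, where $\bfy=\Phi_n(\bfx)\bfa$ and $(\bfx,\bfa)\in\calP(16\pi/n,r)$. The unknowns are $U=U(\bfx)\subseteq\C^n$ and $f(t)=\sum_ka_ke^{ix_kt}$. Write $\|f\|_{\ell_n^2}^2:=\sum_{j=0}^{n-1}|f(j)|^2$.

\subsection{Gradient-MUSIC estimators}

Let $m:=\lceil n/2\rceil$ and $H(\bfv):=[v_{j+l}]_{j,l=0}^{m-1}$. Following \cite{FL}, apply the estimator of Remark \ref{rem:hankel} to the $m\times m$ matrix $H(\tilde\bfy)$. From the resulting $(\bfx^\sharp,\bfa^\sharp)$, form
\[
U_\sharp:=\range\Phi_n(\bfx^\sharp),\qquad f_\sharp(t):=\sum_{k=1}^ra_k^\sharp e^{ix_k^\sharp t}.
\]
At noninteger $t$, we represent $x_k^\sharp\in\T$ by the real number nearest to $x_k$. This convention is implicit in \cite{FL}. Some such convention is needed, because integer samples cannot distinguish $x_k$ from $x_k+2\pi$. It affects only the $L^2$ bound below.

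\begin{theorem}\label{thm:vector}
For suitable absolute constants $C,\alpha>0$, the following is true. Let $r\ge1$, $n\ge\max\{200,16r\}$ and $\|\bfz\|_2\le\alpha\sqrt n$, and let $N\ge20\log(r\sqrt n/\|\bfz\|_2)$. Then $U_\sharp$ has dimension $r$, the sum $f_\sharp$ has exactly $r$ terms, and
\[
\|\sin(U,U_\sharp)\|_{\rm F}\le\frac{C\|\bfz\|_2}{\sqrt n},\qquad
\|f_\sharp-f\|_{\ell_n^2}\le C\|\bfz\|_2,\qquad
\|f_\sharp-f\|_{L^2([0,n])}\le C\|\bfz\|_2.
\]
\end{theorem}

\begin{proof}
We have $H(\bfy)=\Phi_m(\bfx)\diag(\bfa)\Phi_m(\bfx)^T$, with $m\ge\max\{100,8r\}$ and $\Delta(\bfx)\ge8\pi/m$. Also $\|H(\bfz)\|_{\rm F}\le\sqrt m\,\|\bfz\|_2\le\sqrt2\,\alpha m$. For small $\alpha$, the Hankel form of \eqref{eq:master} in the Frobenius norm gives
\[
n^{3/2}\|\bfh\|_2+\sqrt n\,\|\bfa^\sharp-\bfa\|_2\lesssim\|\bfz\|_2,
\]
where $\bfx^\sharp=\bfx+\bfh$ and $m\|\bfh\|_\infty\le3.6$. In particular, the $x_k^\sharp$ are distinct, and the $a_k^\sharp$ are nonzero when $\alpha$ is small. Put $\Phi=\Phi_n(\bfx)$ and $\Psi=\Phi_n(\bfx^\sharp)$. By Lemma \ref{lem:factor} and \eqref{eq:sieve}, $\Psi-\Phi=B\diag(\bfh)$ with $\|B\|_2\lesssim n^{3/2}$. Therefore
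\[
\|\sin(U,U_\sharp)\|_{\rm F}=\big\|(I-P_{U_\sharp})(\Phi-\Psi)\Phi^\dagger\big\|_{\rm F}\lesssim n\|\bfh\|_2\lesssim\|\bfz\|_2/\sqrt n.
\]

For $s\in[0,1]$, let $\bfa(s):=[a_ke^{isx_k}]_k$ and $\bfa^\sharp(s):=[a_k^\sharp e^{isx_k^\sharp}]_k$. Then
\[
\big[(f_\sharp-f)(j+s)\big]_{j=0}^{n-1}=\Psi\big(\bfa^\sharp(s)-\bfa(s)\big)+B\diag(\bfh)\,\bfa(s).
\]
This vector has length at most $\|\Psi\|_2(\|\bfa^\sharp-\bfa\|_2+10\|\bfh\|_2)+10\|B\|_2\|\bfh\|_2\lesssim\|\bfz\|_2$. Setting $s=0$ gives the $\ell_n^2$ bound. Squaring and integrating over $s$ gives the $L^2$ bound.
\end{proof}

\subsection{Lower bound and optimality}

Define the minimax errors $F_*(n,r,\epsilon)$ and $E_*(n,r,\epsilon)$ in the same way as $T_*$, over $(\bfx,\bfa)\in\calP(16\pi/n,r)$ and $\|\bfz\|_2\le\epsilon$. The losses are $\|\sin(U,\psi(\tilde\bfy))\|_2$ and $\|\psi(\tilde\bfy)-f\|_{\ell_n^2}$, respectively. The next result shows that Theorem \ref{thm:vector} attains both up to constants.

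\begin{theorem}\label{thm:lower2}
If $n\ge\max\{200,16r\}$ and $0<\alpha\le1$, then
\[
E_*(n,r,\alpha\sqrt n)\ge\alpha\sqrt n\qquad\text{and}\qquad F_*(n,r,\alpha\sqrt n)\ge\alpha/15.
\]
\end{theorem}

\begin{proof}
Start with unit amplitudes and equally spaced frequencies, whose separation is at least $32\pi/n$. Either add $2\alpha$ to $a_1$, or add $2\alpha/n$ to $x_1$. Each change stays in $\calP(16\pi/n,r)$ and moves every sample by at most $2\alpha$. So the average of the old and new sample vectors is admissible data for both instances.

The first change moves $f$ by $2\alpha\sqrt n$ in $\ell_n^2$. After the second, the new subspace $U'$ contains the unit vector $\bfphi(t_1+\alpha)$, so Lemma \ref{lem:slope}(b) gives $\|\sin(U,U')\|_2^2\ge q(t_1+\alpha)\ge\alpha^2/50$. In each case, any estimator errs on one of the two instances by at least half the distance between them.
\end{proof}

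\section{Prospect and Discussion}\label{sec:discussion}

\paragraph{What the landscape theory adds.}
Theorem \ref{thm:freq} does not describe the critical points of $\tilde q$. Its numerical constants are also weaker than those of the auxiliary frequency bounds \cite[Theorems 3.2 and 3.4]{FL}, which allow a subspace error of $1/100$ and have $10$ or $25$ in place of $150$. For those refinements one should still turn to \cite{FL,FLL}. The three approximation theorems are stated with unspecified absolute constants and do not depend on them.

\paragraph{Other sampling geometries.}
The proof of Theorem \ref{thm:freq} uses only Lemma \ref{lem:slope}, bounds on the first two derivatives of $\bfphi$, and bounds on $\|F\|_2$ and $\|F'\|_2$. It is natural to ask whether the same scheme shortens the multidimensional theory of \cite{FLmulti,FN}. We have not pursued this.

\begin{thebibliography}{99}

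\bibitem{AB} C.~Aubel and H.~B\"olcskei. Vandermonde matrices with nodes in the unit disk and the large sieve. {\it Appl. Comput. Harmon. Anal.}, 47(1):53--86, 2019.

\bibitem{BWY} S.~Balakrishnan, M.~J. Wainwright, and B.~Yu. Statistical guarantees for the EM algorithm: From population to sample-based analysis. {\it Ann. Statist.}, 45(1):77--120, 2017.

\bibitem{FL} A.~Fannjiang and W.~Li. Optimal structured approximation of Fourier subspaces, Toeplitz matrices, and exponential sums. arXiv:2511.17239, 2025. Numbering refers to the revised version.

\bibitem{FLmulti} A.~Fannjiang and W.~Li. Multidimensional Gradient-MUSIC: A global nonconvex optimization framework for optimal resolution. arXiv:2603.27379, 2026.

\bibitem{FLL} A.~Fannjiang, W.~Li, and W.~Liao. Optimality of Gradient-MUSIC for spectral estimation. arXiv:2504.06842, 2025.

\bibitem{FN} A.~Fannjiang and C.~Nguyen. Certified spherical MUSIC for 3D localization under adversarial subspace perturbations. arXiv:2609.03264, 2026.

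\bibitem{HL} H.~Huber and W.~Li. A sharp analysis of Root-MUSIC: locations of correct and extraneous roots. arXiv:2606.04003, 2026.

\bibitem{Moitra} A.~Moitra. Super-resolution, extremal functions and the condition number of Vandermonde matrices. In {\it Proc. 47th ACM Symposium on Theory of Computing}, pages 821--830, 2015.

\bibitem{Schmidt} R.~O. Schmidt. Multiple emitter location and signal parameter estimation. {\it IEEE Trans. Antennas Propag.}, 34(3):276--280, 1986.

\bibitem{SS} G.~W. Stewart and J.-G. Sun. {\it Matrix Perturbation Theory}. Academic Press, 1990.

\bibitem{SN} P.~Stoica and A.~Nehorai. MUSIC, maximum likelihood, and Cram\'er--Rao bound. {\it IEEE Trans. Acoust. Speech Signal Process.}, 37(5):720--741, 1989.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:slope}}\label{app:slope}

\begin{proof}
We begin with three simple estimates. First, $P_U=F(F^*F)^{-1}F^*$, where $F$ has columns $\bfphi(t_j)$. So \eqref{eq:sieve} gives
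\begin{equation}\label{eq:frame}
\|P_U\bfv\|_2^2\le\frac43\sum_{j=1}^r|\bfphi(t_j)^*\bfv|^2\qquad\text{for all }\bfv\in\C^n.
\end{equation}
Second, $\bfphi(t)^*\bfphi(t+u)$ is the Dirichlet kernel
\[
d(u):=\frac1n\sum_{j=0}^{n-1}\cos(\xi_ju)=b(u)\sin u,\qquad\text{where}\quad b(u):=\frac1{n\sin(u/n)}.
\]
Its derivative is $d'(u)=b(u)\big(\cos u-n^{-1}\cot(u/n)\sin u\big)$. Let $\rho>0$ be the distance from $u$ to $\pi n\Z$. Since $n^{-1}|\cot(u/n)|\le1/\rho$ and $\csc^2=1+\cot^2$,
\begin{equation}\label{eq:kernel}
|d(u)|\le|b(u)|,\qquad|d'(u)|\le\sqrt{1+\rho^{-2}}\,|b(u)|,\qquad b(u)^2\le\rho^{-2}+n^{-2}.
\end{equation}
In a sum over the nodes, the terms $n^{-2}$ contribute at most $r/n^2\le1/800$. Third, the $\xi_j$ are the midpoints of $n$ equal subintervals of $[-1,1]$. By convexity, $\mu_p:=\frac1n\sum_j|\xi_j|^p\le1/(p+1)$ for $p\ge1$. In particular $|d'|\le1/2$ and $\|\bfphi'\|_2^2\le1/3$. We also have $\mu_2=(1-n^{-2})/3>0.333$.

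\medskip
(a) The node nearest to $t$ is at distance at least $1.8$. The $(l+1)$-st nearest is at distance at least $2\pi l$, because an arc containing $l+1$ nodes has length at least $4\pi l$. Since $\sum_{l\ge1}(2\pi l)^{-2}=1/24$, inequalities \eqref{eq:frame} and \eqref{eq:kernel} give
\[
1-q(t)=\|P_U\bfphi(t)\|_2^2\le\frac43\Big(\frac1{1.8^2}+\frac1{24}+\frac1{800}\Big)<0.47.
\]

(b) Since $I-P_U$ annihilates $\bfphi(t_k)$, the upper bound follows from
\[
|q'(t_k+u)|\le2\,\|\bfphi(t_k+u)-\bfphi(t_k)\|_2\,\|\bfphi'(t_k+u)\|_2\le\tfrac23|u|.
\]
For the lower bound, let $\bfw(u):=\bfphi(t_k+u)-d(u)\bfphi(t_k)$ be the part of $\bfphi(t_k+u)$ orthogonal to $\bfphi(t_k)$. By Pythagoras,
\begin{equation}\label{eq:split}
q(t_k+u)=\|(I-P_U)\bfw(u)\|_2^2=1-d(u)^2-\|P_U\bfw(u)\|_2^2.
\end{equation}
Here $1-d^2$ is the MUSIC function of a single frequency, and the last term is the interference from the other nodes. For $0<|u|\le1.8$, the single-frequency part satisfies
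\[
d(u)\ge\frac{\sin u}u\ge\frac{\sin1.8}{1.8}>0.54,\qquad
-\frac{d'(u)}u=\frac1n\sum_j\frac{\xi_j\sin(\xi_ju)}u\ge\mu_2-\frac{u^2}6\mu_4>0.225.
\]

It remains to bound the interference. Let $|u|\le1.8$. Moving from $t_k+u$ in either direction, the $l$-th node other than $t_k$ is reached after a distance of at least $4\pi l-1.8\ge10.75\,l$. So
\[
\sum_{j\ne k}b(t_k+u-t_j)^2\le\frac{\pi^2}{3\cdot10.75^2}+\frac1{800}<0.03.
\]
Moreover,
\[
\bfphi(t_j)^*\bfw'(u)=d'(t_k+u-t_j)-d'(u)\,d(t_k-t_j).
\]
This vanishes for $j=k$. For $j\ne k$, its modulus is at most $1.01\,|b(t_k+u-t_j)|+\frac12|b(t_k-t_j)|$ by \eqref{eq:kernel}. Hence \eqref{eq:frame} and the triangle inequality in $\ell^2$ give
\[
\|P_U\bfw'(u)\|_2^2\le\tfrac43\,(1.51)^2\,(0.03)<0.1.
\]
As $\bfw(0)=0$, it follows that $\|P_U\bfw(u)\|_2\le\sqrt{0.1}\,|u|$. Differentiating \eqref{eq:split}, we conclude that
\[
\frac{q'(t_k+u)}{2u}\ge-\frac{d(u)d'(u)}u-\frac{\|P_U\bfw(u)\|_2\,\|P_U\bfw'(u)\|_2}{|u|}\ge(0.54)(0.225)-0.1>\frac1{50}.\qedhere
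\]
\end{proof}

\section{Proof of Lemma \ref{lem:factor}}\label{app:factor}

\begin{proof}
Let $D:=i\diag(0,1,\dots,n-1)$. Expanding each $e^{ijh_k}$ in its power series gives the factorization with
\[
B:=\sum_{p\ge1}\frac1{p!}\,D^p\,\Phi_n(\bfx)\diag(\bfh)^{p-1}.
\]
The norm bound follows from $\|D\|_2\le n$.
\end{proof}

\end{document}
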